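\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\dual}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

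\begin{document}

\title[Existence of Vishik-Fursikov measures]{A short proof of the existence of Vishik-Fursikov measures for the three-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foias, Rosa and Temam proved that every probability measure with finite mean kinetic energy on the phase space of the three-dimensional Navier-Stokes equations is the initial distribution of a Vishik-Fursikov measure. A short, self-contained proof of this theorem is given here. The Galerkin trajectories issued from an initial velocity are labelled by real numbers, and the lower limit of the labels singles out a Leray-Hopf weak solution which is a Borel function of the initial velocity. The image of the initial distribution under this function is the required measure.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to show that the existence of statistical solutions of the three-dimensional Navier-Stokes equations follows, with a few additional lines, from the classical construction of one weak solution.

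A statistical solution describes an ensemble of flows whose initial velocity is distributed according to a given probability measure $\mu_0$. If the equations had a continuous solution operator, one would transport $\mu_0$ by it. No such operator is available for weak solutions in three dimensions, and two substitutes were devised in the 1970's. Foias and Prodi \cite{foias72,foiasprodi76} worked with a family of measures on the phase space, one for each time, and Vishik and Fursikov \cite{vf88} with one measure on a space of trajectories.

Foias, Rosa and Temam \cite{frt} connected the two notions through what they named Vishik-Fursikov measures (Definition \ref{defvf}). Their main existence theorem \cite[Theorem 3.1]{frt} provides such a measure for every $\mu_0$ with finite mean kinetic energy, for no-slip or periodic boundary conditions and for forces essentially bounded in time. They use the Krein-Milman theorem to approximate $\mu_0$ by discrete measures and pass to the limit in a compact set of weak solutions. Strong continuity at the initial time may be lost in this limit, and a good part of their proof is spent recovering it in the mean. Bronzi, Mondaini and Rosa \cite{bmr} simplified and generalized this argument. Their version uses the inner regularity of $\mu_0$, the compactness of the set of solutions issued from a compact set of data, the Krein-Milman theorem, and a compactness theorem for measures due to Tops{\o}e.

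A second approach, to which the present one is closest, goes back to Vershik and Ladyzhenskaya \cite{vl} and to Arsen'ev \cite{arsenev}; see the accounts in \cite[Section 1]{bmr} and \cite[Section 3.2.3]{gww}, and also \cite{ck}. One assigns to each initial velocity a set of solutions, verifies that this multivalued map has closed values and is measurable, applies a selection theorem such as that of Kuratowski and Ryll-Nardzewski, and transports $\mu_0$ by the selection. A third approach is that of Capi\'nski and Cutland \cite{cc}, who obtain statistical solutions almost at once from their construction of individual ones, by means of nonstandard analysis.

We keep from \cite{vl,arsenev} the idea of transporting $\mu_0$ by a measurable solution map, but we define the map by a formula. For an initial velocity $\ba$ in a given ball, the Galerkin approximations $S_m\ba$ lie in a fixed compact metrizable set of trajectories. This set is the image of a compact set of real numbers under a continuous map $\gamma$, and we put
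\begin{equation}
  \label{formula}
  S\ba=\gamma\Bigl(\liminf_{m\to\infty}\,\min\gamma^{-1}(S_m\ba)\Bigr).
\end{equation}
The trajectory $S\ba$ is a limit point of the Galerkin approximations, so it is a Leray-Hopf weak solution (Lemma \ref{lemhopf}). It is a Borel function of $\ba$, because a lower limit of Borel functions is Borel (Lemma \ref{lemlimit}). The image of $\mu_0$ under $S$ is then a Vishik-Fursikov measure (Theorem \ref{thmmain}).

The saving comes from the fact that the initial velocity stays fixed in the only limit taken in the equations, which is the one already taken by Hopf \cite{hopf}. We need no closedness, compactness or measurability property of the set of weak solutions, and no theory of multivalued maps. No measure is approximated, and there is no continuity at the initial time to recover. Hopf's argument is reproduced in full, so that the reader can see that nothing has been added to it.

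The ingredients of \eqref{formula} are known. That a compact metric space is a continuous image of the Cantor set is the theorem of Alexandroff and Hausdorff, and taking the least point of each fibre is a standard way to obtain the Borel sections of Federer and Morse \cite{fm}. Lower limits are used to extract convergent subsequences measurably in $\RR^d$ by Kabanov and Stricker \cite{ks}. Limit points of approximate solutions of differential inclusions are chosen measurably, through a multivalued map, by Benichou \cite{benichou}. Our contribution is the proof of the theorem of \cite{frt} that results from putting these devices together.

The proof of that theorem is complete at the end of Section \ref{secexistence}. The two remaining subsections deduce its counterpart in phase space (Corollary \ref{corss}). On the way we reprove that every Vishik-Fursikov measure is carried by Leray-Hopf weak solutions, satisfies the strengthened mean energy inequality (Theorem \ref{thmenergy}), and projects to a statistical solution (Theorem \ref{thmprojection}). Only definitions are taken from \cite{frt}.

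\section{Preliminaries}

\subsection{The equations and the functional setting}

The flow takes place either in a bounded domain $\Omega\subset\RR^3$ of class $\Ccal^2$, with the no-slip condition, or in a box $\Omega$, with periodic conditions and zero space averages. As usual, $H$ and $V$ are the closures of the corresponding smooth divergence-free test fields in $L^2(\Omega)^3$ and $H^1(\Omega)^3$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2$, $\|\bv\|=|\nabla\bv|$ for the norm of $V$, and $\dual{\cdot,\cdot}$ for the duality between $V'$ and $V$.

We use the following standard facts (see \cite{temam}). The injections $V\subset H\subset V'$ are compact. The space $H$ has an orthonormal basis $\{\bw_j\}$ of eigenfunctions of the Stokes operator $A$, with eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$. The projector $P_m$ onto the span of $\bw_1,\ldots,\bw_m$ is orthogonal in each of $V$, $H$ and $V'$. For $\bu,\bv\in V$,
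\begin{equation}
  \label{interp}
  \lambda_1|\bv|^2\leq\|\bv\|^2,\qquad
  |\bv|^2\leq\|\bv\|_{V'}\|\bv\|,\qquad
  |\bv|_{L^4}\leq c|\bv|^{1/4}\|\bv\|^{3/4},
\end{equation}
and the bilinear operator given by $\dual{B(\bu,\bv),\bw}=\int_\Omega(\bu\cdot\nabla)\bv\cdot\bw$ satisfies
\begin{equation}
  \label{bilinear}
  \dual{B(\bu,\bv),\bv}=0,\qquad
  \|B(\bu,\bv)\|_{V'}\leq|\bu|_{L^4}|\bv|_{L^4}.
\end{equation}

Let $I\subset\RR$ be an interval with nonempty interior, $\nu>0$, and $\bbf\in L^\infty(I;H)$. The Navier-Stokes equations read
\begin{equation}
  \label{nse}
  \bu'=\bF(t,\bu),\qquad \bF(t,\bv)=\bbf(t)-\nu A\bv-B(\bv,\bv).
\end{equation}
Set $M=\|\bbf\|_{L^\infty(I;H)}^2/(\nu\lambda_1)$. By \eqref{interp} and \eqref{bilinear}, for almost all $t$ and all $\bv\in V$,
\begin{gather}
  \label{young}
  2|(\bbf(t),\bv)|\leq\nu\|\bv\|^2+M,\\
  \label{boundF}
  \|\bF(t,\bv)\|_{V'}\leq C\bigl(1+\|\bv\|+|\bv|^{1/2}\|\bv\|^{3/2}\bigr).
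\end{gather}

\subsection{Weak solutions and trajectory spaces}

Let $H_\rw$ be $H$ with its weak topology, and let $\Xcal=\Ccal_\loc(I,H_\rw)$ be the space of continuous functions from $I$ to $H_\rw$, with the topology of uniform convergence on compact intervals. The spaces $H$ and $H_\rw$ have the same Borel sets, generated by the functionals $(\cdot,\bw_j)$. Hence each evaluation $\Pi_t\bu=\bu(t)$ is a Borel map from $\Xcal$ to $H$. With $\|\bv\|=\infty$ for $\bv\notin V$, both $|\cdot|$ and $\|\cdot\|$ are lower semicontinuous on $H_\rw$.

\begin{defs}
  \label{defweak}
  A function $\bu\in\Xcal$ is a (Leray-Hopf) weak solution on $I$ if
  \begin{enumerate}
    \item \label{wreg} $\bu\in L^\infty_\loc(I;H)\cap L^2_\loc(I;V)$ and $\bu'\in L^{4/3}_\loc(I;V')$;
    \item \label{weq} \eqref{nse} holds in the sense of $V'$-valued distributions;
    \item \label{wen} for almost all $t'\in I$ and all $t>t'$ in $I$,
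    \begin{equation}
      \label{energy}
      |\bu(t)|^2+2\nu\int_{t'}^t\|\bu\|^2\,\rd s
        \leq|\bu(t')|^2+2\int_{t'}^t(\bbf,\bu)\,\rd s;
    \end{equation}
    \item \label{winit} when $I$ contains its left end point $t_0$, $\bu(t)\to\bu(t_0)$ strongly in $H$ as $t\to t_0^+$.
  \end{enumerate}
\end{defs}

The set of weak solutions on $I$ is denoted by $\Ucal_I$. It is contained in the set $\Ucal_I^\sharp$ of those $\bu\in\Xcal$ which are weak solutions on the interior of $I$.

\subsection{Galerkin approximations}

Let $I=[t_0,\infty)$. For $\ba\in H$, we denote by $S_m\ba$ the solution of the ordinary differential equation in $P_mH$
\begin{equation}
  \label{galerkin}
  \bu_m'=P_m\bF(t,\bu_m),\qquad \bu_m(t_0)=P_m\ba.
\end{equation}
The next lemma, with its proof, is the classical existence theorem for weak solutions (\cite{hopf}, \cite[Chapter III]{temam}).

\begin{lem}
  \label{lemhopf}
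  The maps $S_m:H\to\Xcal$ are well defined and continuous. For each $R>0$, there is a compact metrizable set $\Kcal_R\subset\Xcal$ containing $S_m\ba$ for all $m$ and all $|\ba|\leq R$. If a subsequence of $\{S_m\ba\}_m$ converges in $\Xcal$ to $\bu$, then $\bu\in\Ucal_I$, $\bu(t_0)=\ba$, and
  \begin{equation}
    \label{growth}
    |\bu(t)|^2\leq|\ba|^2+M(t-t_0),\qquad\forall t\in I.
  \end{equation}
\end{lem}

\begin{proof}
By \eqref{bilinear}, $\bu_m=S_m\ba$ satisfies \eqref{energy} with equality for all $t'<t$, as long as it exists. Thus, by \eqref{young},
\begin{equation}
  \label{apriori}
  |\bu_m(t)|^2+\nu\int_{t_0}^t\|\bu_m\|^2\,\rd s\leq|\ba|^2+M(t-t_0).
\end{equation}
The right hand side of \eqref{galerkin} is a polynomial in $\bu_m$ plus a bounded measurable function of $t$. So $\bu_m$ is unique, is global by \eqref{apriori}, and depends continuously on $\ba$, uniformly on compact intervals.

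Let $|\ba|\leq R$ and $J_n=[t_0,t_0+n]$. By \eqref{boundF} and \eqref{apriori}, $\bu_m'$ is bounded in $L^{4/3}(J_n;V')$, uniformly in $m$ and $\ba$. Hence there are constants $C_{R,n}$ such that every $\bu_m$ lies in the set $\Kcal_R$ of all $\bv:I\to H$ with
\[ |\bv(t)|\leq C_{R,n},\quad
   \|\bv(t)-\bv(s)\|_{V'}\leq C_{R,n}|t-s|^{1/4},
   \qquad\forall s,t\in J_n,\ \forall n\in\NN.
\]
Closed balls of $H$ are compact in $V'$, and on them the topologies of $V'$ and $H_\rw$ agree. Therefore $\Xcal$ and the metrizable space $\Ccal_\loc(I,V')$ induce the same topology on $\Kcal_R$, and $\Kcal_R$ is compact by the Arzel\`a-Ascoli theorem.

Now let $\bu_m\to\bu$ in $\Xcal$, and so in $\Ccal_\loc(I,V')$, along a subsequence. Then $\bu(t_0)=\ba$. By lower semicontinuity and Fatou's lemma, $\bu$ satisfies \eqref{apriori}, and in particular \eqref{growth}. The last two inequalities in \eqref{interp}, applied to $\bu_m-\bu$, give $\bu_m\to\bu$ in $L^2_\loc(I;H)$ and then in $L^2_\loc(I;L^4)$. By \eqref{bilinear}, $B(\bu_m,\bu_m)\to B(\bu,\bu)$ in $L^1_\loc(I;V')$. Testing \eqref{galerkin} with $\bw_j$, integrating in time and passing to the limit for each $j$, we obtain $\bu(t)=\ba+\int_{t_0}^t\bF(s,\bu(s))\,\rd s$. Together with \eqref{boundF}, this gives \eqref{wreg} and \eqref{weq} of Definition \ref{defweak}.

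Along a further subsequence, $\bu_m(t')\to\bu(t')$ strongly in $H$ for almost all $t'$, and also for $t'=t_0$, since $P_m\ba\to\ba$. For these $t'$, the energy equality for $\bu_m$ yields \eqref{energy}, again by lower semicontinuity and Fatou's lemma. Finally, \eqref{growth} gives $\limsup_{t\to t_0^+}|\bu(t)|\leq|\bu(t_0)|$, which together with weak continuity proves \eqref{winit}.
\end{proof}

\subsection{Measurable limit points}

If $T$ is a measurable map and $\mu$ is a measure on its domain, the image measure is $T\mu=\mu\circ T^{-1}$. A Borel probability measure is \emph{carried} by a set if that set contains a Borel set of measure one.

\begin{lem}
  \label{lemlimit}
  Let $g_m$, $m\in\NN$, be measurable maps from a measurable space $E$ into a compact metrizable space $\Kcal$. Then there is a measurable map $g:E\to\Kcal$ such that, for every $a\in E$, some subsequence of $\{g_m(a)\}_m$ converges to $g(a)$.
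\end{lem}

\begin{proof}
There is a continuous map $\gamma$ from a compact set $D\subset[0,1]$ onto $\Kcal$. Indeed, the distances to the points of a dense sequence, in a metric bounded by $1$, embed $\Kcal$ in $[0,1]^\NN$. Binary expansions map the Cantor set $\{0,1\}^{\NN\times\NN}$ continuously onto $[0,1]^\NN$, and we take for $D$ the preimage of $\Kcal$.

The function $\theta(x)=\min\gamma^{-1}(x)$ is Borel on $\Kcal$, because each set $\{\theta\leq r\}=\gamma(D\cap[0,r])$ is compact. Hence $\ell=\liminf_m\theta\circ g_m$ is a measurable function with values in $D$, and $g=\gamma\circ\ell$ is measurable. Given $a$, take a subsequence along which $\theta(g_m(a))\to\ell(a)$. Along it, $g_m(a)=\gamma(\theta(g_m(a)))\to g(a)$.
\end{proof}

\section{Time-dependent statistical solutions}

Throughout this section, $\Psi$ is the set of nonnegative, nondecreasing $\Ccal^1$ functions on $[0,\infty)$ with bounded derivative.

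\subsection{Definition and existence of Vishik-Fursikov measures}
\label{secexistence}

The following is \cite[Definition 3.3]{frt}.

\begin{defs}
  \label{defvf}
  A Borel probability measure $\rho$ on $\Xcal=\Ccal_\loc(I,H_\rw)$ is a Vishik-Fursikov measure over $I$ if
  \begin{enumerate}
    \item \label{vfcarrier} it is carried by $\Ucal_I^\sharp$;
    \item \label{vfenergy} $t\mapsto\int_\Xcal|\bu(t)|^2\,\rd\rho(\bu)$ belongs to $L^\infty_\loc(I)$;
    \item \label{vfinit} when $I$ contains its left end point $t_0$,
    \[ \lim_{t\to t_0^+}\int_\Xcal\psi(|\bu(t)|^2)\,\rd\rho(\bu)
       =\int_\Xcal\psi(|\bu(t_0)|^2)\,\rd\rho(\bu)<\infty,\qquad\forall\psi\in\Psi.
    \]
  \end{enumerate}
\end{defs}

\begin{thm}
  \label{thmmain}
  Let $t_0\in\RR$ and $I=[t_0,\infty)$, and let $\mu_0$ be a Borel probability measure on $H$ with $\int_H|\ba|^2\,\rd\mu_0(\ba)<\infty$. Then $\mu_0=\Pi_{t_0}\rho$ for some Vishik-Fursikov measure $\rho$ over $I$ which is carried by $\Ucal_I$.
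\end{thm}

\begin{proof}
For each integer $k\geq1$, apply Lemma \ref{lemlimit} to the maps $S_m$ from the shell $\{\ba\in H;\ k-1\leq|\ba|<k\}$ into $\Kcal_k$. This defines a Borel map $S:H\to\Xcal$, given on each shell by \eqref{formula}. By Lemma \ref{lemhopf}, $S\ba$ belongs to $\Ucal_I$, starts at $\ba$, and satisfies \eqref{growth}. Set
\[ \rho=S\mu_0. \]
Since $\Pi_{t_0}\circ S$ is the identity, $\Pi_{t_0}\rho=\mu_0$.

The range $S(H)=\{\bu\in\Xcal;\ \bu=S\Pi_{t_0}\bu\}$ is a Borel set, because equality in $\Xcal$ is tested by the countably many continuous functions $\bu\mapsto(\bu(q),\bw_j)$, $q\in\QQ\cap I$, $j\in\NN$. It has measure one and lies in $\Ucal_I\subset\Ucal_I^\sharp$, which gives \eqref{vfcarrier}. Integrating \eqref{growth} with respect to $\mu_0$ gives \eqref{vfenergy}.

Let $\psi\in\Psi$. For every $\ba$, we have $\psi(|(S\ba)(t)|^2)\to\psi(|\ba|^2)$ as $t\to t_0^+$, since $S\ba\in\Ucal_I$. For $t\leq t_0+1$, these functions of $\ba$ are bounded by $\psi(0)+(|\ba|^2+M)\sup\psi'$, which is $\mu_0$-integrable. Dominated convergence gives \eqref{vfinit}.
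\end{proof}

\begin{rmk}
The map $S$ does not depend on $\mu_0$, so $\rho$ is an affine function of $\mu_0$. The finiteness of the mean energy was used only for \eqref{vfenergy} and \eqref{vfinit}. We do not claim that $S$ is continuous or that it has the semigroup property studied in \cite{ck}.
\end{rmk}

\subsection{The carrier and the mean energy inequality}

From here on $I$ is an arbitrary interval. Given $\bu\in\Ucal_I^\sharp$, call $t'\in I$ \emph{good} for $\bu$ if \eqref{energy} holds for all $t>t'$ in $I$. Almost every time is good, since \eqref{energy} extends to a right end point of $I$ by lower semicontinuity. At a good time, \eqref{young} gives
\begin{equation}
  \label{enstrophy}
  |\bu(t)|^2+\nu\int_{t'}^t\|\bu\|^2\,\rd s\leq|\bu(t')|^2+M(t-t').
\end{equation}
A weakly continuous function is bounded on compact intervals. So \eqref{enstrophy} and \eqref{boundF} show that $\bu$ satisfies \eqref{wreg}--\eqref{wen} of Definition \ref{defweak} on all of $I$, end points included.

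If good times $t_n$ decrease to $t'\in I$ and $|\bu(t_n)|\to|\bu(t')|$, then $t'$ is good, by passing to the limit in \eqref{energy}. On the other hand, $\limsup_{t\downarrow t'}|\bu(t)|\leq|\bu(t')|$ at every good time $t'<\sup I$. Thus the good times are exactly those at which $\bu$ is strongly continuous from the right.

The next lemma is attributed to Dascaliuc in \cite[Section 2.1]{frt}. We include a proof valid for both boundary conditions. Write $h(s,\bv)=2(\bbf(s),\bv)-2\nu\|\bv\|^2$.

\begin{lem}
  \label{lempsi}
  If $t'$ is good for $\bu\in\Ucal_I^\sharp$, then, for all $\psi\in\Psi$ and all $t>t'$ in $I$,
  \[ \psi(|\bu(t)|^2)\leq\psi(|\bu(t')|^2)
       +\int_{t'}^t\psi'(|\bu(s)|^2)\,h(s,\bu(s))\,\rd s.
  \]
\end{lem}

\begin{proof}
Write $|\bu(s)|^2=d(s)+G(s)$, where $G(s)=\int_{t'}^sh(\tau,\bu(\tau))\,\rd\tau$. If $r$ is good and $r<\tilde r$, then $d(\tilde r)\leq d(r)$, and so
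\[ \psi(|\bu(\tilde r)|^2)\leq\psi\bigl(d(r)+G(\tilde r)\bigr)
   =\psi(|\bu(r)|^2)+\int_r^{\tilde r}\psi'\bigl(d(r)+G(s)\bigr)G'(s)\,\rd s.
\]
Sum this over a partition of $[t',t]$ whose nodes, except possibly $t$, are good, and let $r(s)$ be the last node before $s$. The restriction of $d$ to the good times is monotone, hence continuous off a countable set. So $d(r(s))\to d(s)$ for almost all $s$ as the mesh tends to zero, and dominated convergence ends the proof.
\end{proof}

We shall apply Fubini's theorem on $I\times\Xcal$. The map $(t,\bu)\mapsto\bu(t)$ is measurable for the product $\sigma$-algebra, since each $(\bu(t),\bw_j)$ is continuous in $t$ and Borel in $\bu$. The following statement contains \cite[Theorems 3.2 and 4.1]{frt}.

\begin{thm}
  \label{thmenergy}
  Let $\rho$ be a Vishik-Fursikov measure over $I$, and let $\mu_t=\Pi_t\rho$. Then $\rho$ is carried by $\Ucal_I$, and $t\mapsto\int_H\|\bv\|^2\,\rd\mu_t$ belongs to $L^1_\loc(I)$. Moreover, there is a set $I'\subset I$ of full measure, containing the left end point of $I$ if $I$ does, such that
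  \begin{equation}
    \label{meanenergy}
    \int_H\psi(|\bv|^2)\,\rd\mu_t\leq\int_H\psi(|\bv|^2)\,\rd\mu_{t'}
      +\int_{t'}^t\!\int_H\psi'(|\bv|^2)\,h(s,\bv)\,\rd\mu_s\,\rd s
  \end{equation}
  for all $\psi\in\Psi$, all $t'\in I'$, and all $t\geq t'$ in $I$.
\end{thm}

\begin{proof}
By weak continuity and the lower semicontinuity of the norm, $\bu\in\Xcal$ is strongly continuous from the right at $t'$ if and only if
\[ \inf_{n\in\NN}\ \sup_{q\in\QQ\cap I}\mathbf{1}_{\{t'<q<t'+1/n\}}\,|\bu(q)|\leq|\bu(t')|.
\]
This condition defines a product measurable subset of $I\times\Xcal$. By Fubini's theorem, the set $I'$ of times which are good for $\rho$-almost every $\bu$ has full measure in $I$.

Suppose that $I$ contains its left end point $t_0$, and choose $t_n\in I'$ strictly decreasing to $t_0$. Fatou's lemma and Definition \ref{defvf}\eqref{vfinit}, with $\psi(r)=r$, give
\[ \int_\Xcal\liminf_{n\to\infty}|\bu(t_n)|^2\,\rd\rho\leq\int_\Xcal|\bu(t_0)|^2\,\rd\rho<\infty.
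\]
But $\liminf_n|\bu(t_n)|^2\geq|\bu(t_0)|^2$ for every $\bu$, so equality holds almost everywhere. For almost every $\bu$, therefore, all the $t_n$ are good and $|\bu(t_n)|\to|\bu(t_0)|$ along a subsequence. Hence $t_0\in I'$, and $\rho$ is carried by $\Ucal_I$. If $I$ is open on the left, then $\Ucal_I=\Ucal_I^\sharp$ and this last conclusion is immediate.

Every compact subset of $I$ lies in an interval $[t',t]\subset I$ with $t'\in I'$, and we may take $t'$ with $\int_\Xcal|\bu(t')|^2\,\rd\rho<\infty$. Integrating \eqref{enstrophy} with respect to $\rho$ proves the claim about $L^1_\loc(I)$. Since $|h(s,\bv)|\leq3\nu\|\bv\|^2+M$, we may then integrate the inequality of Lemma \ref{lempsi} and exchange the integrals, which gives \eqref{meanenergy}.
\end{proof}

\subsection{Definition and existence of Vishik-Fursikov statistical solutions}

A \emph{cylindrical test function} is a function $\Phi(\bv)=\phi((\bv,\bv_1),\ldots,(\bv,\bv_k))$ on $H$, with $\phi\in\Ccal^1(\RR^k)$ of compact support and $\bv_1,\ldots,\bv_k\in V$. Its derivative $\Phi'(\bv)=\sum_j\partial_j\phi((\bv,\bv_1),\ldots,(\bv,\bv_k))\,\bv_j$ is bounded in $V$. The following combines \cite[Definitions 3.2 and 3.4]{frt}.

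\begin{defs}
  \label{defss}
  A family $\{\mu_t\}_{t\in I}$ of Borel probability measures on $H$ is a statistical solution over $I$ if
  \begin{enumerate}
    \item \label{ssmeas} $t\mapsto\int_H\varphi\,\rd\mu_t$ is measurable for every bounded continuous $\varphi:H\to\RR$;
    \item \label{ssenergy} $t\mapsto\int_H|\bv|^2\,\rd\mu_t$ belongs to $L^\infty_\loc(I)$;
    \item \label{ssenstrophy} $t\mapsto\int_H\|\bv\|^2\,\rd\mu_t$ belongs to $L^1_\loc(I)$;
    \item \label{ssliouville} for all cylindrical test functions $\Phi$ and all $t',t\in I$,
    \[ \int_H\Phi\,\rd\mu_t=\int_H\Phi\,\rd\mu_{t'}
        +\int_{t'}^t\!\int_H\dual{\bF(s,\bv),\Phi'(\bv)}\,\rd\mu_s\,\rd s;
    \]
    \item \label{ssineq} there is a set $I'\subset I$ of full measure such that \eqref{meanenergy} holds for all $\psi\in\Psi$, all $t'\in I'$, and all $t\geq t'$ in $I$;
    \item \label{ssinit} when $I$ contains its left end point $t_0$, $t\mapsto\int_H\psi(|\bv|^2)\,\rd\mu_t$ is continuous at $t_0$ for every $\psi\in\Psi$.
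  \end{enumerate}
  It is a Vishik-Fursikov statistical solution if, in addition, there is a Vishik-Fursikov measure $\rho$ over $I$ with $\mu_t=\Pi_t\rho$ for all $t\in I$.
\end{defs}

The next result is \cite[Theorems 3.3 and 3.4]{frt}.

\begin{thm}
  \label{thmprojection}
  The projections $\mu_t=\Pi_t\rho$ of any Vishik-Fursikov measure $\rho$ over $I$ form a statistical solution over $I$.
\end{thm}

\begin{proof}
Condition \eqref{ssmeas} follows from the joint measurability of $(t,\bu)\mapsto\bu(t)$. Conditions \eqref{ssenergy} and \eqref{ssinit} are part of Definition \ref{defvf}, while \eqref{ssenstrophy} and \eqref{ssineq} were proved in Theorem \ref{thmenergy}. For $\bu\in\Ucal_I$, the functions $(\bu(\cdot),\bv_j)$ are locally absolutely continuous, and the chain rule gives
\[ \Phi(\bu(t))=\Phi(\bu(t'))+\int_{t'}^t\dual{\bF(s,\bu(s)),\Phi'(\bu(s))}\,\rd s.
\]
The integrand is jointly measurable in $(s,\bu)$, since $\bF(s,P_m\bv)\to\bF(s,\bv)$ in $V'$ for $\bv\in V$. By \eqref{boundF} and \eqref{interp}, it is bounded by $C(1+\|\bu(s)\|^2)$, which is integrable by \eqref{ssenstrophy}. Integration with respect to $\rho$ and Fubini's theorem give \eqref{ssliouville}.
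\end{proof}

Theorems \ref{thmmain} and \ref{thmprojection} together give \cite[Theorem 3.5]{frt}.

\begin{cor}
  \label{corss}
  For every $t_0\in\RR$, every Borel probability measure on $H$ with finite mean kinetic energy is the value at $t_0$ of a Vishik-Fursikov statistical solution over $[t_0,\infty)$. \qed
\end{cor}

\end{document}
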